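# A short proof of the exact recovery threshold in the hypergraph stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Bandeira and Goemans found the sharp threshold for exact recovery of a planted bisection in a random $k$-uniform hypergraph. We give a short, self-contained proof. The impossibility half follows from an inequality valid for all parameter values: every estimator succeeds with probability at most $8(k+1)/(n\omega)$, where $\omega$ is the overlap of the two hypotheses about the label of a single vertex. The proof needs no test set, covariance estimate, vertex swap or Stirling approximation.

## 1. The theorem and what is new

Fix an integer $k\ge2$ and reals $\alpha,\beta>0$. Let $n=2m$ be large, let $V=\{1,\dots,n\}$, and put
$$
p=\frac{\alpha\log n}{\binom{n-1}{k-1}},\qquad
q=\frac{\beta\log n}{\binom{n-1}{k-1}},\qquad
I=\frac{(\sqrt\alpha-\sqrt\beta)^2}{2^{k-1}}.
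$$
Implied constants depend only on $k,\alpha,\beta$.

For a set $S\subseteq V$ of any size, call a $k$-subset of $V$ *$S$-pure* if it lies in $S$ or in $V\setminus S$. Let $P_S$ be the law of the hypergraph that contains each $k$-set independently, with probability $p$ if it is $S$-pure and $q$ otherwise.

In the block model, $A$ is a uniformly random $m$-subset of $V$, and we observe $H\sim P_A$. An estimator $\hat A$ *succeeds* if $\hat A(H)\in\{A,V\setminus A\}$.

**Theorem 1** (Kim, Bandeira and Goemans [KBG, Theorem 1]).

* (a) *If $I<1$, every estimator succeeds with probability $o(1)$.*
* (b) *If $I>1$, the maximum likelihood estimator succeeds with probability $1-o(1)$.*

This is the main theorem of [KBG], and we prove it in full. We do not discuss that paper's separate results on a quadratic truncation and its semidefinite relaxation.

### Previous work

The case $k=2$ is due to Abbe, Bandeira and Hall [ABH] and to Mossel, Neeman and Sly [MNS]. The latter give a necessary and sufficient condition that also covers $I=1$. Theorem 1 has been extended to more communities and to non-uniform hypergraphs [ZT, DW, W], and the threshold is attained by efficient algorithms [CLW, ZT, DW].

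Most of the work lies in (a). The proofs of such converses that I know find vertices whose neighbourhoods are misleading or ambiguous. They handle the dependence between vertices in one of two ways.

* **Test sets.** The proofs in [ABH, KBG] restrict to a set of about $n/\log^3n$ vertices and bound the edges within it by Chernoff and union bounds. They absorb the resulting error in a tail estimate proved with Stirling's formula. The shortest version I know, given for a censored graph model in [DGMS, Section 3], uses isolated vertices of the test set and a Poisson approximation.
* **Pairwise correlations.** The proof in [MNS, Section 3] uses a second moment and bounds covariances through perturbation estimates for binomial tails. See also [A].

For an exact bisection, one then swaps two vertices from opposite sides to produce a competitor to the truth.

### What is new

The contribution is Proposition 2 below and the resulting proof of (a). Each of the three usual steps is replaced by a few lines.

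| Step | Earlier proofs | This proof |
|---|---|---|
| Dependence between vertices | A test set, or covariance estimates | Cauchy–Schwarz, using only that an edge has $k$ vertices |
| Balance constraint | Find two compatible vertices and swap them | Move one vertex and use $\binom n{m-1}\le\binom nm$ |
| Probability that a vertex is ambiguous | Binomial or Poisson estimates | Jensen's inequality |

There are no auxiliary scales to choose, and the cases $p>q$, $p<q$ and $p=q$ are treated together.

Part (b) uses the standard union bound [ABH, JL, KBG]. The simplification there is that one geometric series replaces the separate treatment of near and far bisections. Section 5 records two by-products: a better error rate than that of [KBG], and recovery at $I=1$.

The individual tools are classical, and each is proved where it is used. The single-vertex test is the genie-aided test of [AS, A]. Tilting to the geometric mean of two laws goes back at least to [SGB]. Inequality (3) is a form of the variance drop lemma, which originates with Hoeffding (see [MB]). The comparison with an auxiliary measure in (4) is in the spirit of the coding converses of [VH, PPV].

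## 2. An identity for the overlap

Both halves of the proof use the *overlap*
$$
\omega(S,T)=\sum_H\min\{P_S(H),P_T(H)\}.
$$
Call a $k$-set *disputed* if it is pure for exactly one of $S$ and $T$. Let $D$ be the number of disputed sets, and put
$$
\rho=\sqrt{pq}+\sqrt{(1-p)(1-q)}\le1,\qquad
\ell(H)=\log\frac{P_T(H)}{P_S(H)}.
$$
Multiplying over all $k$-sets gives $\sqrt{P_SP_T}=\rho^DQ$. Here $Q$ is the product law in which disputed sets are present with probability $r=\sqrt{pq}/\rho$, and the other sets keep their probabilities. Since $\min\{x,y\}=\sqrt{xy}\,e^{-|\log(y/x)|/2}$,
$$
\omega(S,T)=\rho^D\,\mathbb E_Q\,e^{-|\ell|/2}.\tag{1}
$$

We need one asymptotic formula. From
$$
2(1-\rho)=(\sqrt p-\sqrt q)^2+(\sqrt{1-p}-\sqrt{1-q})^2
$$
we get $-2\log\rho=(\sqrt p-\sqrt q)^2+O(p^2)$. Write $s_d=(1-d/m)^{k-1}$. Uniformly for $0\le d\le m/2$,
$$
\binom{m-d}{k-1}\Big/\binom{n-1}{k-1}=2^{1-k}s_d+O(1/n).
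$$
Since $n^{k-1}p^2\to0$, it follows that, uniformly in the same range,
$$
\rho^{2\binom{m-d}{k-1}}=(1+o(1))\,n^{-Is_d}.\tag{2}
$$

## 3. Impossibility

For $a\in A$ write $A-a=A\setminus\{a\}$, and let $\omega=\omega(A,A-a)$. By symmetry, $\omega$ depends on neither the $m$-set $A$ nor the vertex $a$.

**Proposition 2.** *For all $n=2m$, $k\ge2$ and $p,q\in(0,1)$, every estimator satisfies*
$$
\mathbb P(\text{success})\le\frac{4(k+1)}{m\,\omega}.
$$

*Proof.* A randomized estimator is a mixture of deterministic ones, so we may assume that $\hat A$ is deterministic. We may also assume that it outputs an $m$-set. Define a weighted count of ambiguous vertices:
$$
G=\sum_{a\in A}g_a,\qquad
g_a=\min\Big\{1,\frac{P_{A-a}(H)}{P_A(H)}\Big\}.
$$
Given $A$, each $g_a$ has mean $\omega$, so $G$ has mean $\mu=m\omega$. We bound the probability that $G$ is small, and then the probability that $G$ is large and the estimator succeeds.

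**Step 1: $G$ is rarely small.** Fix $A$ and reveal the $k$-sets one at a time, in a fixed order. For a function $f$ of $H$, let $\Delta_Kf$ be the change in the conditional expectation of $f$ when we learn whether the $k$-set $K$ is present. Martingale differences are orthogonal, so $\operatorname{Var}f=\sum_K\mathbb E(\Delta_Kf)^2$.

The ratio $P_{A-a}/P_A$ involves only the $k$-sets containing $a$. By independence, $\Delta_Kg_a=0$ unless $a\in K$. Cauchy–Schwarz and $0\le g_a\le1$ now give
$$
\operatorname{Var}G
=\sum_K\mathbb E\Big(\sum_{a\in K\cap A}\Delta_Kg_a\Big)^2
\le k\sum_{a\in A}\sum_K\mathbb E(\Delta_Kg_a)^2
=k\sum_{a\in A}\operatorname{Var}g_a
\le k\mu.\tag{3}
$$
By Chebyshev's inequality, $\mathbb P(G<\mu/2)\le4k/\mu$. This holds for each $A$, and hence for random $A$.

**Step 2: success with large $G$ is rare.** For each $H$, the estimator is correct for only two sets $A$. For either of them, the sets $A-a$ with $a\in A$ are distinct $(m-1)$-sets, so
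$$
P_A(H)\,G\le\sum_{a\in A}P_{A-a}(H)\le\sum_{|S|=m-1}P_S(H).
$$
Sum over these two sets $A$ and over $H$. Each $P_S$ has total mass one, so
$$
\mathbb E\big[G\,\mathbf 1_{\text{success}}\big]
\le\frac2{\binom nm}\sum_{|S|=m-1}\sum_HP_S(H)
=\frac{2\binom n{m-1}}{\binom nm}\le2.\tag{4}
$$
By Markov's inequality, $\mathbb P(\text{success and }G\ge\mu/2)\le4/\mu$. Adding the bound from Step 1 proves the proposition. $\square$

**Proof of Theorem 1(a).** Apply (1) with $S=A$ and $T=A-a$. A disputed set consists of $a$ and $k-1$ further vertices, either all in $V\setminus A$ or all in $A-a$. Hence $D=\binom m{k-1}+\binom{m-1}{k-1}$, and (2) with $d=0$ and $d=1$ gives $\rho^D=(1+o(1))n^{-I}$.

Under $Q$, the variable $\ell$ is a sum of independent terms. Of these, $\binom m{k-1}$ are distributed as $\xi$ and $\binom{m-1}{k-1}$ as $-\xi$, where
$$
\xi=\begin{cases}
\log(\alpha/\beta)&\text{with probability }r=O(p),\\[2pt]
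\log\frac{1-p}{1-q}=O(p)&\text{otherwise.}
\end{cases}
$$
Both $\mathbb E\xi$ and $\mathbb E\xi^2$ are $O(p)$. Therefore
$$
\mathbb E_Q\ell=\binom{m-1}{k-2}\mathbb E\xi=o(1),\qquad
\operatorname{Var}_Q\ell=O(Dp)=O(\log n),
$$
and so $\mathbb E_Q|\ell|=O(\sqrt{\log n})$. Jensen's inequality in (1) gives
$$
\omega\ge\rho^De^{-\mathbb E_Q|\ell|/2}\ge n^{-I}e^{-O(\sqrt{\log n})}.
$$
By Proposition 2, every estimator succeeds with probability at most $n^{I-1}e^{O(\sqrt{\log n})}$. This tends to zero when $I<1$. $\square$

## 4. Recovery

**Proof of Theorem 1(b).** Fix $A$. The maximum likelihood estimator outputs an $m$-set $B$ that maximizes $P_B(H)$, with ties broken arbitrarily. Recall that $P_B=P_{V\setminus B}$. So if the estimator fails, then $P_B(H)\ge P_A(H)$ for some $m$-set $B$ with $d=|A\setminus B|\in[1,m/2]$. There are $\binom md^2$ such sets for each $d$, and by (1) each satisfies
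$$
P_A\{H:P_B(H)\ge P_A(H)\}\le\omega(A,B)\le\rho^D.
$$

Take one of the $2d$ vertices of $A\triangle B$, together with $k-1$ vertices that lie all in $A\cap B$ or all outside $A\cup B$. The resulting $k$-sets are distinct and disputed, so $D\ge4d\binom{m-d}{k-1}$. By (2), for large $n$ and all $1\le d\le m/2$,
$$
\rho^D\le\big(2n^{-Is_d}\big)^{2d}.
$$

Bernoulli's inequality gives $(1-s_d)\log\frac md\le(k-1)\frac dm\log\frac md\le k-1$. Hence
$$
\binom md\le\Big(\frac{em}d\Big)^d\le\Big(e^k\Big(\frac md\Big)^{s_d}\Big)^d.
$$
Combining these bounds and using $m\le n$,
$$
\binom md^2\rho^D\le\Big(2e^k\Big(\frac{n^{1-I}}d\Big)^{s_d}\Big)^{2d}.\tag{5}
$$

Put $c=2^{1-k}$, so that $s_d\ge c$. If $I>1$, the right side of (5) is at most $x^{2d}$, where $x=2e^kn^{-c(I-1)}\to0$. The failure probability is therefore at most $\sum_{d\ge1}x^{2d}=o(1)$. $\square$

This completes the proof of Theorem 1.

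## 5. Two by-products

Nothing in this section is needed for Theorem 1. For $I>1$, [KBG] bounds the failure probability by $n^{-(I-1)/2+o(1)}$, and it does not treat $I=1$. Inequality (5), which holds for every $I$, gives more on both points.

**Corollary 3.** *The maximum likelihood estimator fails with probability $O(n^{-2(I-1)})$ if $I>1$, and with probability $o(1)$ if $I=1$. Thus, for fixed $\alpha,\beta>0$, exact recovery is possible if and only if $I\ge1$.*

For $k=2$, the statement at $I=1$ is contained in [MNS].

*Proof.* Let $I>1$. For each of the finitely many $d<1/c$ we have $s_d=1-O(1/n)$, so the right side of (5) is $O(n^{-2d(I-1)})$. The terms with $d\ge1/c$ sum to $O(x^{2/c})=O(n^{-2(I-1)})$.

Now let $I=1$, and keep the second factor of (1) in the union bound. By (5), the failure probability is at most
$$
\sum_{1\le d\le m/2}\big(2e^kd^{-c}\big)^{2d}\,\varepsilon_{n,d},
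\qquad \varepsilon_{n,d}=\mathbb E_Qe^{-|\ell|/2}\le1,
$$
where $Q$ and $\ell$ belong to any pair of $m$-sets $A,B$ with $|A\setminus B|=d$. The coefficients $(2e^kd^{-c})^{2d}$ are summable and do not depend on $n$. By dominated convergence, it suffices to show that $\varepsilon_{n,d}\to0$ for each fixed $d$.

Under $Q$, the variable $\ell$ is a sum of $D$ independent, uniformly bounded terms, each distributed as $\xi$ or $-\xi$. Since $I=1$ forces $\alpha\ne\beta$, each term has variance $\Theta(p)$. As $D\ge4d\binom{m-d}{k-1}$, we get $\operatorname{Var}_Q\ell\to\infty$. By Lyapunov's central limit theorem, the distribution function of the standardized $\ell$ converges uniformly to the normal one. Hence $Q(|\ell|\le C)\to0$ for every fixed $C$, and $\varepsilon_{n,d}\to0$. $\square$
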